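\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\wconv}{\Rightarrow}
\newcommand{\eps}{\epsilon}

\title{Exact rates for the sub-Gaussian Orlicz modulus\\ of Brownian motion in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The sub-Gaussian Orlicz modulus of Brownian motion at lag $h$, divided by $\sqrt h$, approaches the Orlicz norm of $W(1)$.
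We determine the limit law of the error and its almost sure upper and lower envelopes, for every Brownian motion in a separable Banach space.
The answer is governed by the index $\alpha=\|W(1)\|_{\Psi_2}^2/(2\sigma^2)$, where $\sigma^2$ is the weak variance.
The limit is $\alpha$-stable for $\alpha<2$ and normal otherwise.
The upper envelope is given by an integral test for $\alpha\le2$ and by a law of the iterated logarithm for $\alpha>2$.
The lower envelope is found with its exact constant in all cases.
On the real line, the rate is $h^{1/4}|\log h|^{-5/8}$ in distribution and $h^{1/4}|\log h|^{7/8+o(1)}$ almost surely.
This settles the questions on rates raised by Mies (2026), whose almost sure exponent was $1/10$.
\end{abstract}

\section{Introduction}

For a Brownian motion $W$ and $\Psi_2(x)=e^{x^2}-1$, the sub-Gaussian Orlicz modulus is
\[
\omega_{\Psi_2}(h,W)=\inf\Big\{k>0:\int_0^{1-h}\Psi_2\big(|W(u+h)-W(u)|/k\big)\,du\le1\Big\}.
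\]
It is of order $\sqrt h$, as shown by \citet{cie} on the real line and by \citet{hv} in Banach spaces.
\citet[Thm.~3.4]{mies} identified the constant: the upper limit of $\omega_{\Psi_2}(h,W)/\sqrt h$ is $\|W(1)\|_{\Psi_2}$, which equals $\sqrt{8/3}$ for standard real $W$.

How large is the error $D(h)=\omega_{\Psi_2}(h,W)/\sqrt h-\|W(1)\|_{\Psi_2}$?
To our knowledge, the only available bounds are those of \citet[Thm.~3.5]{mies}.
They concern the positive part of $D(h)$ for real $W$, which is shown to be $\mathcal O_P(h^s)$ for $s<\frac14$ and almost surely $\mathcal O(h^s)$ for $s<\frac1{10}$.
That paper conjectures the bound $\mathcal O_P(h^{1/4})$.
It asks whether the almost sure rate is really slower and whether there is a limit distribution, and it leaves the vector-valued case open.

We answer these questions. For standard real $W$, we prove that, as $h\to0$,
\begin{gather}
\frac{D(h)}{h^{1/4}|\log h|^{-5/8}}\wconv c_1\,\Xi_{4/3},\qquad
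c_1=\frac{16\cdot2^{1/4}}{9}\Big(\frac{\Gamma(2/3)}{\sqrt\pi\,\Gamma(1/3)}\Big)^{3/4},\label{real1}\\
\limsup_{h\to0}\frac{|D(h)|}{h^{1/4}|\log h|^{\gamma}}=\begin{cases}0,&\gamma>7/8,\\ \infty,&\gamma\le7/8,\end{cases}\qquad\text{almost surely},\label{real2}\\
\liminf_{h\to0}\frac{D(h)}{h^{1/4}|\log h|^{-5/8}(\log|\log h|)^{1/4}}=-8^{1/4}c_1\qquad\text{almost surely},\label{real3}
\end{gather}
where $\Xi_{4/3}$ is a right-skewed $\frac43$-stable variable.
Thus the conjecture holds with a logarithm to spare, and the almost sure rate is slower by the factor $|\log h|^{3/2+o(1)}$.
These are special cases of Theorems \ref{thm:law}--\ref{thm:lil}, which hold in every separable Banach space, with no assumption on its geometry or on the covariance of $W$.

The closest earlier limit theorems are the following.
\citet{wsch} proved a strong law for the normalized increments of Brownian motion, and \citet{mr1,mr2} obtained a strong law and a central limit theorem for $L_p$ moduli, where all moments are finite.
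\citet{emp} found a $\frac43$-stable limit with rate $n^{-1/4}(\log n)^{-3/8}$ for the empirical Orlicz norm of $n$ iid normal variables, and we adapt the linearization used there.
For the modulus, large increments occur in clusters, which changes the power of the logarithm.
We describe the clusters in the manner of \citet{ber} and \citet{soul}, and pass to the stable limit by blocking, as is customary for dependent sums \citep{davis}.
The integral test is an analogue of that of \citet{ces} for L\'evy's modulus.
The main new points are that the clusters have the same shape in every Banach space, and that the integral defining the modulus can be controlled uniformly in $h$ without losing a logarithm.

Section \ref{sec:prelim} introduces the normalization, and Section \ref{sec:main} states the results. The proofs are in the Appendix.

\paragraph{Notation}
We write $\|G\|_{\Psi_2}=\inf\{k:\E\exp(|G|^2/k^2)\le2\}$, and $a\asymp b$ if $a/b$ is bounded away from $0$ and $\infty$.
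For $\theta\in(1,2]$, let $\Xi_\theta$ be the centered stable variable with $\E\exp(-s\Xi_\theta)=\exp(s^\theta/\theta)$ for $s\ge0$. In particular, $\Xi_2$ is standard normal.

\section{Preliminaries on Gaussian tails}\label{sec:prelim}

Let $W$ be a centered Brownian motion in a separable Banach space $(\X,|\cdot|)$, with $G=W(1)$ not identically zero. Set
\[
\tau=\|G\|_{\Psi_2},\qquad \sigma^2=\sup_{f\in\X^*,\,\|f\|\le1}\E f(G)^2,\qquad \alpha=\frac{\tau^2}{2\sigma^2},\qquad\theta=\alpha\wedge2,\qquad\theta'=\frac\theta{\theta-1}.
\]
Further, let $F(x)=\exp(|x|^2/\tau^2)$, $Y=F(G)$ and $\mu=\frac2\tau\E[Y\log Y]$. The function
\[
\lambda(n)=e^n\,P\big(|G|>\sigma\sqrt{2n}\big),\qquad n\ge0,
\]
is such that $P(Y>y)=y^{-\alpha}\lambda(\alpha\log y)$ for $y\ge1$.
The next proposition, essentially a consequence of results of \citet{ehr} and \citet{tal}, shows that this tail is regularly varying with index $-\alpha$.

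\begin{proposition}\label{prop:tail}
We have $\alpha\ge\frac43$ and $\E Y=2$. As $n\to\infty$,
\[
\lambda(n)\ge cn^{-1/2},\qquad\log\lambda(n)=o(\sqrt n),\qquad\lambda\big(n+\mathcal O(\sqrt n)\big)\sim\lambda(n).
\]
\end{proposition}

Write $G_\rho=\rho G+\sqrt{1-\rho^2}\,G'$, with $G'$ an independent copy of $G$.

\begin{definition}
For $\alpha<2$, let
\[
\beta(h)=\alpha^2\Big(\frac{\Gamma(2-\alpha)\,\lambda(|\log h|)}{(\alpha-1)\Gamma(\alpha)}\Big)^{1/\alpha}\Big(\frac h{2|\log h|}\Big)^{1-1/\alpha}.
\]
For $\alpha\ge2$, let $\varsigma^2=2\int_0^1\Cov(F(G),F(G_\rho))\,d\rho\in(0,\infty]$, and
\[
\beta(h)=\sqrt{h\,v(|\log h|)},\qquad v(n)=\begin{cases}\varsigma^2,&\varsigma^2<\infty,\\ 4\int_1^n\lambda(t)\,dt/t,&\varsigma^2=\infty.\end{cases}
\]
\end{definition}

We will see that $\varsigma^2=\infty$ if and only if $\alpha=2$ and $\int_1^\infty\lambda(t)\,dt/t=\infty$.

\section{Rates of convergence for the Orlicz modulus}\label{sec:main}

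\subsection{Processes with independent sub-Gaussian increments}

If only the exponent is of interest, Gaussianity is not needed.

\begin{proposition}\label{prop:general}
Let $(Z_u)_{u\in[0,1]}$ be a continuous $\X$-valued process with independent increments and $\|Z_u-Z_v\|_{\Psi_2}\le\tau_0\sqrt{|u-v|}$.
Suppose that, for some $\alpha_0\in(1,2]$ and all $p<\alpha_0$, the expectations $\E\exp\{p|Z_u-Z_v|^2/(\tau_0^2|u-v|)\}$ are bounded in $u\ne v$.
Then, for every $s<1-1/\alpha_0$,
\[
\limsup_{h\to0}h^{-s}\big[\omega_{\Psi_2}(h,Z)/\sqrt h-\tau_0\big]\le0\qquad\text{almost surely}.
\]
\end{proposition}

The assumptions of \citet[Thm.~3.2]{mies} with dependence range $h_0=0$ give $\alpha_0=\frac43$, and for $h_0>0$ the conclusion is immediate from condition (iii) there.
So the range $s<\frac1{10}$ in that theorem extends to $s<\frac14$. By \eqref{real2}, it extends no further.

\subsection{Vector-valued Brownian motion}

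We first identify the fluctuations at a single lag.

\begin{theorem}\label{thm:law}
As $h\to0$, we have $D(h)\to0$ almost surely, and
\[
\mu D(h)/\beta(h)\wconv\Xi_\theta .
\]
\end{theorem}

For $\alpha\le2$, there are exceptional lags at which a single cluster of large increments dominates the error. They determine the almost sure rate.

\begin{theorem}\label{thm:test}
Let $\alpha\le2$. Let $\phi>0$ be nondecreasing on $(0,h_1]$, $h_1<1$, such that $\phi(h)/\sqrt h$ is nonincreasing, and put
\[
\mathcal I(\phi)=\int_0^{h_1}\lambda(|\log h|)\Big(\frac{|\log h|}h\Big)^{2-\alpha}\frac{dh}{\phi(h)^\alpha}.
\]
If $\mathcal I(\phi)<\infty$, then $D(h)/\phi(h)\to0$ almost surely.
If $\mathcal I(\phi)=\infty$, then $\limsup_{h\to0}D(h)/\phi(h)=\infty$ almost surely.
\end{theorem}

For $\alpha<2$, it follows that $D(h)=o(\beta(h)|\log h|^\gamma)$ almost surely if and only if $\gamma>2/\alpha$.

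Negative errors are smaller. Their size involves a constant $\kappa\in[1,2]$ which counts the effectively independent lags: there are about $N^\kappa$ of them in $[e^{-2N},e^{-N}]$.
Set $\kappa=2$ if $\alpha<2$.
If $\alpha\ge2$, let $A_n(s)=0$ for $s\le1$ and $A_n(s)=v(n^{s-1})/v(n)$ for $1<s\le2$. Let $\bar A_n$ be the least concave majorant of $A_n$ on $[0,2]$, and set
\begin{equation}\label{kappa}
\sqrt\kappa=\limsup_{n\to\infty}\int_0^2\sqrt{\bar A_n'(s)}\,ds,
\end{equation}
with $n$ running through the integers.
If $\varsigma^2<\infty$, and in particular if $\alpha>2$, this gives $\kappa=1$.

\begin{theorem}\label{thm:lil}
Almost surely,
\[
\liminf_{h\to0}\frac{\mu D(h)}{\beta(h)(\log|\log h|)^{1/\theta'}}=-(\theta'\kappa)^{1/\theta'}.
\]
If $\alpha>2$, then moreover $\limsup_{h\to0}\mu D(h)/\sqrt{2\varsigma^2h\log|\log h|}=1$ almost surely.
\end{theorem}

\begin{example}
For standard Brownian motion in Euclidean $\R^d$, we have $\alpha=(1-2^{-2/d})^{-1}$, $\tau=\sqrt{2\alpha}$ and $\mu=2d/(\tau(\alpha-1))$. All three regimes occur.

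For $d=1$, we find $\alpha=\frac43$ and $\lambda(n)\sim(\pi n)^{-1/2}$, which gives \eqref{real1}--\eqref{real3}.

For $d=2$, we find $\alpha=\tau=\mu=2$, $\lambda\equiv1$, $v(n)=4\log n$ and $\kappa=2$. Hence
\[
\frac{D(h)}{\sqrt{h\log|\log h|}}\wconv\mathcal N(0,1),\qquad\liminf_{h\to0}\frac{D(h)}{\sqrt h\,\log|\log h|}=-2\quad\text{almost surely},
\]
and the integral test reads $\int_0\phi(h)^{-2}\,dh<\infty$.

For $d\ge3$, we find $\alpha>2$. The central limit theorem and the two-sided law of the iterated logarithm hold with $\varsigma^2=8\int_0^1[(1-\rho^2/(\alpha-1)^2)^{-d/2}-1]\,d\rho$.
\end{example}

\section{Discussion}

The three theorems use the law of $W(1)$ only through $\tau$, $\sigma$, $\mu$, $\lambda$ and $\varsigma^2$.
For $\alpha<2$, all of these that enter are determined by the distribution of the scalar $|W(1)|$, because a large increment points in a direction in which the norm is automatically differentiable.

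We have not treated the polygonal partial sum processes also studied by \citet{mies}.
Their moduli at lags of order $1/n$ depend on the law of the summands, so the present rates should not be expected to carry over without restrictions on the lag.

\appendix
\section{Proofs}

We rescale so that $\sigma=1$, replace $\X$ by the support of $G$, and extend $W$ to the real line. Constants $c,C$ may depend on the law of $G$. Put
\[
X_h(u)=\frac{W(u+h)-W(u)}{\sqrt h},\quad U(h)=\int_0^{1-h}\!\big[F(X_h(u))-2\big]du,\quad S_T=\int_0^T\!\big[F(X_1(t))-2\big]dt.
\]
By scaling, $U(h)$ has the law of $hS_{1/h-1}$.

The normalized increments over two intervals $I,I'$ are distributed as $(G,G_\rho)$ with $\rho=|I\cap I'|/\sqrt{|I||I'|}$. For bounded, nonnegative, nondecreasing functions $f,g$ of the norm, we use
\begin{gather}
\E f(G)g(G_\rho)\le\|f(G)\|_{1+\rho}\,\|g(G)\|_{1+\rho},\label{hyper}\\
0\le\Cov(f(G),g(G_\rho))\le\rho^2\|f(G)\|_2\,\|g(G)\|_2.\label{cov}
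\end{gather}
Here \eqref{hyper} is hypercontractivity \citep{nel}. The lower bound in \eqref{cov} is the Gaussian correlation inequality \citep{roy} applied to level sets. The upper bound holds because even functions have no component in the first Wiener chaos.

\subsection*{Proof of Proposition \ref{prop:tail}: Gaussian tails}

Let $Q(u)=P(|G|>u)$, let $\Phi$ be the standard normal distribution function, and $\bar\Phi=1-\Phi$.
Let $\mathcal K$ be the unit ball of the Cameron--Martin space. It is compact in $\X$, and $\max_{x\in\mathcal K}|x|=1$.
Expand $G=\sum g_ie_i$ in an orthonormal basis of that space. Given $\eps>0$, choose $d$ with $P(|\sum_{i>d}g_ie_i|\le\eps)\ge\frac12$.
The Gaussian isoperimetric inequality \citep[Ch.~3]{lt}, applied to this remainder, gives for large $u$
\begin{equation}\label{iso}
P\big(\operatorname{dist}(G,u\mathcal K)>\eps\big)\le P(\chi^2_{d+1}>u^2)\le\bar\Phi(u-\eps).
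\end{equation}
Thus $Q(u+\eps)\le\bar\Phi(u-\eps)$. Linear functionals show that $Q(u)\ge2\bar\Phi(u)$.
Writing $Q(u)=\bar\Phi(u-\delta(u))$, we conclude that $0\le\delta(u)\to0$.

The function $u\mapsto\Phi^{-1}(P(|G|\le u))$ is concave \citep{ehr}. So $\delta$ is convex and nonincreasing, and $0\le\delta(u)-\delta(u+z)\le2z\delta(u/2)/u$ for $z\ge0$.
Mills' ratio gives $e^{u^2/2}Q(u)\sim e^{u\delta(u)}/(u\sqrt{2\pi})$.
Hence $e^{u^2/2}Q(u)$ changes by a factor $1+o(1)$ under bounded shifts of $u$. The three claims on $\lambda$ follow.

The function $k\mapsto\E\exp(|G|^2/k^2)$ is now finite and continuous for $k^2>2$, and it is at least $(1-2/k^2)^{-1/2}$. This gives $\E Y=2$ and $\tau^2\ge\frac83$. \qed

\medskip
The proof also shows that, for all $u,z\ge0$,
\begin{equation}\label{shift}
Q(u-z)\le Ce^{C(1+u)z}Q(u),\qquad\E[|G|;|G|>u]\le C(1+u)Q(u).
\end{equation}
Moreover, by \eqref{iso} and $\bar\Phi(u+1)=o(Q(u))$, conditionally on $|G|>u$,
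\begin{equation}\label{direction}
\operatorname{dist}(G/|G|,\mathcal K)\to0\quad\text{in probability as }u\to\infty.
\end{equation}

\subsection*{Proof of Proposition \ref{prop:general}: Independent increments}

Let $\tau_0=1$, $Y_h(u)=\exp(|Z_{u+h}-Z_u|^2/h)$ and $h\in[2^{-n},2^{1-n}]$.
By Kolmogorov's criterion, $Z$ is H\"older continuous of every order below $\frac12$.
So rounding $u$ and $u+h$ to a grid of mesh $2^{-n(1+\eps)}$ changes $\log Y_h(u)$ by $o(1)$, uniformly.
There are $\mathcal O(2^{n(1+2\eps)})$ pairs of grid points. By Markov's inequality and Borel--Cantelli, eventually $\sup_{u,h}Y_h(u)\le y:=2^{n(1+4\eps)/p}$.

Split $\int_0^{1-h}(Y_h\wedge y)\,du$ into even and odd blocks of length $h$. Bernstein's inequality gives
\[
P\Big(\int_0^{1-h}(Y_h\wedge y-1)\,du>1+h^s\Big)\le2\exp\big(-c\min\{h^{2s-1}y^{p-2},\,h^{s-1}/y\}\big).
\]
For $0<s<1-1/\alpha_0$, $p$ close to $\alpha_0$ and $\eps$ small, the minimum is at least a negative power of $h$.
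So the bound is summable over $n$ and over lags on a grid of mesh $2^{-4n}$.
Rounding $h$ down to this grid changes $Y_h$ by a factor $1+\mathcal O(h)$. Hence, eventually, $\int_0^{1-h}(Y_h-1)\,du\le1+2h^s$ for all $h$.
By convexity of $\Psi_2$, this implies $\omega_{\Psi_2}(h,Z)\le\sqrt h(1+2h^s)$. As $s$ can be increased slightly, the claim follows. \qed

\subsection*{Linearization and moment bounds}

\begin{lemma}\label{lem:lin}
Almost surely, $D(h)\to0$ and $U(h)-h=(\mu+o(1))D(h)$ as $h\to0$.
\end{lemma}

\begin{proof}
For $k^2>2$, let $H_h(k)=\int_0^{1-h}\exp(|X_h(u)|^2/k^2)\,du$ and $H(k)=\E\exp(|G|^2/k^2)$. Fix $p\in(1,2]$ with $2p<k^2$.
The von Bahr--Esseen inequality, applied to even and odd blocks, gives $\E|H_h(k)-(1-h)H(k)|^p\le Ch^{p-1}$.
So $H_{h_i}(k)\to H(k)$ almost surely along $h_i=i^{-2/(p-1)}$.

Since $h_i-h_{i+1}\le Ch_i^{1+c}$ and $W$ is H\"older continuous of every order below $\frac12$, the oscillation of $|X_h(u)|^2$ over $h\in[h_{i+1},h_i]$ tends to zero uniformly in $u$.
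Thus $(1-o(1))H_{h_i}(k)\le H_h(k)\le(1+o(1))H_{h_{i+1}}(k)$, and $H_h(k)\to H(k)$.

These functions are convex in $k$, so they and their derivatives converge locally uniformly, almost surely.
Finally, $H_h(\tau+D(h))=2-h$, $H_h(\tau)=U(h)+2-2h$, $H(\tau)=2$ and $H'(\tau)=-\mu<0$. The mean value theorem completes the proof.
\end{proof}

Since $\beta(h)\ge c\sqrt h$ and $\phi(h)\ge c\sqrt h$, it suffices to prove all three theorems with $U(h)$ in place of $\mu D(h)$.

We cut $F$ into layers. Let $F_m=F\wedge e^m$ and $f_j=F_j-F_{j-1}$, so that $F=1+\sum_{j\ge1}f_j$. Define
\begin{gather*}
\nu(x)=\frac{\alpha^{2\alpha-1}}{\Gamma(\alpha)}(2\alpha\log x)^{1-\alpha}P(Y>x),\\
P_j=P(Y>e^{j-1}),\qquad b_j=\frac{e^j}j,\qquad\nu_j=jP_j\asymp\nu(b_j),\qquad V_m=\sum_{j\le m}b_j^2\nu_j.
\end{gather*}
Informally, layer $j$ produces clusters of mass $b_j$ at rate $\nu_j$.
By Potter's bounds for regularly varying functions, for $i\le j$, $0\le t\le1$ and $p>\alpha$,
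\begin{equation}\label{potter}
\nu_j\le Ce^{i-j}\nu_i,\qquad\sum_{j>m}j^tb_j\nu_j\le Cm^tb_m\nu_m,\qquad\sum_{j\le m}b_j\nu_j^{1/p}\le C_p\,b_m\nu_m^{1/p}.
\end{equation}
For a closed interval $J\subset[1,2]$ of lags, possibly a single point, let
\[
\xi_j=\int_0^1\sup_{r\in J}f_j(X_r(t))\,dt,\qquad\delta_j=\xi_j-\int_0^1\inf_{r\in J}f_j(X_r(t))\,dt.
\]

\begin{lemma}\label{lem:layers}
\begin{itemize}
\item[(a)] $\E\xi_j\le C(1+j|J|)b_j\nu_j$ and $\E\delta_j\le C(\sqrt{j|J|}+j|J|)b_j\nu_j$.
\item[(b)] If $j|J|\le1$, then $\E\xi_j^p\le C^pp!\,b_j^p\nu_j$ and $\E\delta_j^p\le C^pp!\,(j|J|)^{1/4}b_j^p\nu_j$ for all integers $p\ge1$.
\item[(c)] If $m|J|\le1$, then $\E(\sum_{l<j\le m}\xi_j)^p\le C^pp!\,b_m^{p-2}(V_m-V_l)$ for all integers $p\ge2$. The same holds for the $\delta_j$, with the extra factor $(m|J|)^{1/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $j|J|\le1$. Let $r_0=\min J$, $u=\sqrt{2\alpha(j-1)}$, and $\eta(t)=\sup_{r\in J}|W(t+r)-W(t+r_0)|$.
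Then $\eta(t)$ is independent of $X_{r_0}(t)$ and has the law of $\sqrt{|J|}\sup_{[0,1]}|W|$. In particular, $\sqrt j\,\eta(t)$ has exponential moments of every order, uniformly in $j$ and $J$. For $r\in J$,
\[
|X_r(t)|\le|X_{r_0}(t)|+\eta(t),\qquad|X_r(t)-X_{r_0}(t)|\le|J|\,|X_{r_0}(t)|+\eta(t).
\]
Let $E_t=\{\sup_{r\in J}|X_r(t)|>u\}$. By \eqref{shift}, $P(E_t\mid\eta(t))\le CP_j\exp(C\sqrt j\,\eta(t))$.
The function $f_j$ vanishes for $|x|\le u$, is bounded by $e^j$, and is Lipschitz with constant $Ce^j\sqrt j$.
Conditioning on $\eta(t)$ and using \eqref{shift} gives (a). If $j|J|>1$, subdivide $J$ and use $\delta_j\le\xi_j$.

For (b), let $s,t\in[0,1]$ and $\rho=1-|t-s|/r_0$. By \eqref{hyper} and \eqref{shift}, for $z\ge0$,
\begin{align*}
P(E_s\cap E_t)&\le2P\big(E_t,\ \sqrt j\,\eta(t)>z\big)+Q(u-z/\sqrt j)^{2/(1+\rho)}\\
&\le CP_je^{-z}+Ce^{Cz}P_j^{1+|t-s|/4}.
\end{align*}
As $P_j\le2e^{1-j}$, taking for $z$ a small multiple of $j|t-s|$ gives $P(E_s\cap E_t)\le CP_je^{-cj|t-s|}$.
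Let $L=\int_0^11_{E_t}\,dt$. For $p\ge2$,
\[
L^p=p(p-1)\iint_{s<t}1_{E_s\cap E_t}\Big(\int_s^t1_{E_w}dw\Big)^{p-2}ds\,dt.
\]
Bounding the inner integral by $t-s$, we obtain $\E L^p\le C^pp!\,j^{1-p}P_j$. This also holds for $p=1$.
Now $\delta_j\le\xi_j\le e^jL$, and $\E\delta_j^p\le(\E\delta_j)^{1/2}(\E\xi_j^{2p-1})^{1/2}$. This proves (b).

For (c) with $p\ge3$, use Minkowski's inequality, $b_j^2\nu_j\le V_m-V_l$ and $\sum_{j\le m}b_j^{1-2/p}\le Cb_m^{1-2/p}$.
For $p=2$ and $i\le j$, part (b), interpolation and \eqref{potter} give
\[
\E\xi_i\xi_j\le\|\xi_i\|_4\|\xi_j\|_{4/3}\le Cb_i\nu_i^{1/4}b_j\nu_j^{3/4}\le Ce^{(i-j)/4}\big(b_i^2\nu_i+b_j^2\nu_j\big).
\]
Sum over $i$ and $j$. The $\delta_j$ are treated in the same way.
\end{proof}

An integral over $[0,T]$ of a function of $(X_r(t))_{r\in[1,2]}$ is a sum over unit blocks, and these fall into three iid subsequences. We use this repeatedly to apply inequalities for independent variables. An incomplete last block affects none of the moment bounds. Let
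\[
S_T^m(r)=\int_0^T\big[F_m(X_r(t))-\E F_m(G)\big]dt .
\]

\begin{lemma}\label{lem:max}
Let $T$ be an integer, $1\in J$, $m|J|\le1$ and $z\ge1$. With probability at least $1-Ce^{-z}$,
\begin{align*}
|S_T^m(1)|&\le C\big(\sqrt{TV_mz}+b_mz\big),\\
\sup_{r\in J}|S_T^m(r)-S_T^m(1)|&\le C\big((m|J|)^{1/8}\sqrt{TV_mz}+b_mz\big).
\end{align*}
\end{lemma}

\begin{proof}
The first bound is Bernstein's inequality with Lemma \ref{lem:layers}(c).
For the second, we use the following case of \citet[Thm.~6.8]{mas}.
Say that $g$ has size $s$ if $\E|g|^p\le\frac12p!\,s^2b^{p-2}$ for all integers $p\ge2$.
Suppose that all members of a countable class have size $s$, and that for each $\eps\in(0,1]$ the class is covered by $C\eps^{-8}$ brackets whose widths have size $\eps s$.
Then the centered sums over $T$ iid observations are uniformly bounded by $C'(s\sqrt{Tz}+bz)$, with probability at least $1-2e^{-z}$.

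Apply this to $\int_0^1[F_m(X_r(t))-F_m(X_1(t))]dt$ for rational $r\in J$, with $b=Cb_m$ and $s^2=C(m|J|)^{1/4}V_m$.
Cut $J$ into $\lceil\eps^{-8}\rceil$ equal intervals, and form brackets by taking the infimum and supremum over each of them inside the integral. Lemma \ref{lem:layers}(c) gives the required sizes.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:law}: Limit distribution}

\begin{lemma}\label{lem:cluster}
Let $\alpha\le2$, let $k\ge1$ be an integer, and $\xi=\int_0^kF(X_1(t))\,dt$. Then $P(\xi>x)\sim k\nu(x)$ as $x\to\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: the shape of a cluster.}
Write $X=X_1$ and fix $t\in(0,k)$. With a two-sided standard real Brownian motion $\mathsf B$, let
\[
\Upsilon=\int_\R\exp\big((\sqrt2\,\mathsf B(s)-|s|)/\alpha\big)\,ds .
\]
We claim that, conditionally on $F(X(t))>y$, as $y\to\infty$,
\begin{equation}\label{shape}
\big(F(X(t))/y,\ |X(t)|^2\xi/F(X(t))\big)\wconv(\Pi,\Upsilon),
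\end{equation}
where $\Pi$ is independent of $\Upsilon$ and $P(\Pi>z)=z^{-\alpha}$ for $z\ge1$.

Decompose $X(t+s)=\rho(s)X(t)+R(s)$, where $\rho(s)=(1-|s|)_+$ and the process $R$ is independent of $X(t)$.
For $|s|\le\frac12$, we have $R(s)=\sqrt2\,W'(s)+|s|X(t)$, with $W'$ a two-sided copy of $W$. Hence $uR(\cdot/u^2)\wconv\sqrt2\,W'$ locally uniformly as $u\to\infty$.
By regular variation, \eqref{direction} and compactness, it suffices to show that the second coordinate in \eqref{shape} converges to $\Upsilon$ given $X(t)=x_n$, whenever $u_n=|x_n|\to\infty$ and $x_n/u_n\to e\in\mathcal K$.

A functional $f$ with $\|f\|\le1$ has norm at most $\sigma=1$ on the Cameron--Martin space.
If also $f(e)=1$, then equality holds in the Cauchy--Schwarz inequality, and $f$ is the inner product with $e$ on that dense subspace.
So $e$ has a unique norming functional $f_e$, and $\mathsf B=f_e(W')$ is a standard Brownian motion.
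By weak* compactness, norming functionals of any points converging to $e$ converge weak* to $f_e$.

For $w,z\in\X$, the difference $|w+z|-|w|$ lies between the values at $z$ of norming functionals of $w$ and of $w+z$.
Take $w=\rho(s/u_n^2)x_n$ and $z=R(s/u_n^2)$, on a Skorokhod representation. For each $s$, we obtain
\[
u_n\big(|X(t+s/u_n^2)|-u_n\big)\to\sqrt2\,\mathsf B(s)-|s|,
\]
and the left side is locally bounded in $s$, uniformly in $n$.
So $F(X(t+s/u_n^2))/F(x_n)$ converges boundedly on compact sets to the integrand of $\Upsilon$.

To control large $s$, note that $(\rho a+\sqrt{1-\rho^2}\,b)^2\le(1-c(1-\rho))a^2+\frac65b^2$ by the Cauchy--Schwarz inequality. Since $\frac65<\alpha$,
\[
\E F\big(\rho x+\sqrt{1-\rho^2}\,G\big)\le CF(x)e^{-c(1-\rho)|x|^2}.
\]
Thus the range $|s|>s_0$ contributes at most $Ce^{-cs_0}+Cku_n^2e^{-cu_n^2}$ in mean. This proves \eqref{shape}.

By \citet{duf}, $\int_0^\infty e^{a\mathsf B(s)-bs}ds$ has the law of $2/(a^2g)$, where $g$ is gamma distributed with shape $2b/a^2$.
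So $\Upsilon$ has the law of $\alpha^2(1/g+1/g')$, with independent $g,g'$ of shape $\alpha$, and
\[
\E\Upsilon^{\alpha-1}=\frac{\alpha^{2\alpha-2}}{\Gamma(\alpha)^2}\int_0^\infty\!\!\int_0^\infty(x+y)^{\alpha-1}e^{-x-y}\,dx\,dy=\frac{\alpha^{2\alpha-1}}{\Gamma(\alpha)}.
\]

\emph{Step 2: the tail.}
Choose $m$ with $b_m\asymp x$. Apply Markov's inequality with the third moment to the layers $j\le m$, and with the first moment to the others.
Lemma \ref{lem:layers} and \eqref{potter} give $P(\xi>x)\le C_k\nu(x)$.

Now let $y=2\alpha\eps x\log x$, and split $\E[\xi;\xi>x]=\int_0^k\E[F(X(t));\xi>x]\,dt$ according to whether $F(X(t))>y$.
Given $Y>y$, the ratio $Y/y$ is uniformly integrable.
By \eqref{shape}, dominated convergence in $t$ and Proposition \ref{prop:tail}, the part with $F(X(t))>y$ is asymptotic to
\[
k\,yP(Y>y)\,\E[\Pi;\eps\Pi\Upsilon>1]\sim\frac{k\alpha}{\alpha-1}\,x(2\alpha\log x)^{1-\alpha}P(Y>x)\,\E(\Upsilon\wedge\eps^{-1})^{\alpha-1}.
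\]
By H\"older's inequality, Lemma \ref{lem:layers}(b) and \eqref{potter}, the other part is, for large $x$, at most
\[
\Big\|\int_0^kF(X(t))\wedge y\,dt\Big\|_3P(\xi>x)^{2/3}\le C_k\,\eps^{1-\alpha/3}x\nu(x).
\]
Letting $\eps\to0$ gives $h_0(x):=\E[\xi;\xi>x]\sim\frac\alpha{\alpha-1}kx\nu(x)$.
Finally, $P(\xi>x)=h_0(x)/x-\int_x^\infty h_0(y)y^{-2}dy\sim k\nu(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Put $a_T=T\beta(1/T)$. We have to show that $S_T/a_T\wconv\Xi_\theta$.

For $\alpha\ge2$, we have
\begin{equation}\label{var}
\Var S_T=2\int_0^1(T-1+\rho)\Cov(F(G),F(G_\rho))\,d\rho,\qquad T\ge1.
\end{equation}
The covariances are nonnegative, and positive for $\rho$ near $1$.
So $\varsigma^2>0$, and $\varsigma^2<\infty$ if and only if $\E S_2^2<\infty$.
This holds for $\alpha>2$. For $\alpha=2$, we have $\nu(x)=2\lambda(2\log x)/(x^2\log x)$, so by Lemma \ref{lem:cluster} it holds if and only if $\int_1^\infty\lambda(t)dt/t<\infty$.
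If $\varsigma^2<\infty$, the central limit theorem for $1$-dependent sequences gives the claim.

In the remaining cases, let $\xi$ be as in Lemma \ref{lem:cluster}.
If $\alpha<2$, Proposition \ref{prop:tail} and the definition of $\beta$ give, for $s>0$,
\[
T\log\E e^{-s(\xi-2k)/a_T}\sim Tk\,\frac{\Gamma(2-\alpha)}{\alpha-1}\,\nu(a_T/s)\to\frac{ks^\alpha}\alpha .
\]
If $\alpha=2$, then $\E[\xi^2;\xi\le x]\sim k\,v(2\log x)$.
Proposition \ref{prop:tail} implies $\lambda(n)/\sqrt n=o(v(n))$, $v(n+\mathcal O(\sqrt n))\sim v(n)$ and $\log v(n)=o(\sqrt n)$. Hence $Tv(2\log a_T)\sim a_T^2$.
In both cases, by the classical theory of domains of attraction, a sum of $\lfloor tT\rfloor$ iid copies of $\xi-2k$, divided by $a_T$, converges to $(kt)^{1/\theta}\Xi_\theta$.

Cut $[0,T]$ into alternating blocks of lengths $k$ and $1$. The long blocks are iid, and so are the short ones.
Their normalized sums converge to $(k/(k+1))^{1/\theta}\Xi_\theta$ and $(k+1)^{-1/\theta}\Xi_\theta$, respectively. Let $k\to\infty$.
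\end{proof}

We record some consequences of Proposition \ref{prop:tail} and the preceding proof.
We have $\log a_T=\theta^{-1}\log T+o(\sqrt{\log T})$, and $a_{T/K}\sim K^{-1/\theta}a_T$ uniformly for $1\le K\le\log T$.
For $\alpha\ge2$, we have $V_m\asymp v(2m)$. If $b_m\asymp a_T$, then
\begin{equation}\label{norming}
TV_m\asymp a_T^2,\qquad T\nu_m\asymp1\ \text{ if }\alpha<2,\qquad T\nu_m\to0\ \text{ if }\alpha\ge2.
\end{equation}

Small changes of the domain of integration are harmless.
By Lemma \ref{lem:layers}(a), $\E\sup_{r\in[1,2]}F(X_r(0))<\infty$. So, for a deterministic set $E$ of measure at most $h|\log h|^2$,
\begin{equation}\label{negl}
P\Big(\int_E\sup_{r\in[1,2]}|F(X_{rh}(u))-2|\,du>h^{3/4}\Big)=\mathcal O(h^{1/5}).
\end{equation}
This is summable over all grids of lags used below.
In particular, up to an error $o(\beta(h))$ uniform in $r\in[1,2]$, we may identify $U(rh)$ with $h\int_0^T[F(X_r(t))-2]dt$, where $T=\lfloor1/h\rfloor$ and $W$ has been rescaled by $h$.

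\subsection*{Proof of Theorem \ref{thm:test}: Integral test}

Let $x_n=e^n\phi(e^{-n})$ and $\pi_n=n^{2-\alpha}\lambda(n)e^nx_n^{-\alpha}$. Then $\mathcal I(\phi)<\infty$ if and only if $\sum\pi_n<\infty$.
Given any $\tilde\pi_n\in[n^{-2},1]$, define $y_n$ by $\tilde\pi_n=n^{2-\alpha}\lambda(n)e^ny_n^{-\alpha}$. By Proposition \ref{prop:tail},
\begin{equation}\label{yn}
\log y_n=n/\alpha+o(\sqrt n),\qquad e^n\nu(y_n)\asymp\tilde\pi_n/n,\qquad P(Y>ny_n)\asymp\tilde\pi_nn^{-2}e^{-n}.
\end{equation}

\emph{Convergence.} Suppose that $\sum\pi_n<\infty$. We first show that
\begin{equation}\label{gap}
a_T\log n=o(x_n)\qquad\text{for }T\asymp e^n .
\end{equation}
For $\alpha<2$, this follows from $(a_T/x_n)^\alpha\asymp\pi_n/n$.
For $\alpha=2$, the sequence $\psi_n=e^{-n/2}x_n$ is nondecreasing and $\sum\lambda(n)/\psi_n^2<\infty$.
By Kronecker's lemma, $c\sqrt n\le\int_1^n\lambda(t)dt=o(\psi_n^2)$. Therefore
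\[
v(n)\log^2n\le v(\log^2n)\log^2n+4\int_1^n\lambda(t)\,dt=n^{o(1)}+o(\psi_n^2),
\]
which proves \eqref{gap}.

For large $n$, take $\tilde\pi_n=\pi_n\vee n^{-2}$, so that $y_n\le x_n$.
Consider the reference lags $h=e^{-n+i/n}$, $0\le i<n$, with $J=[1,e^{1/n}]$ and $T=\lfloor1/h\rfloor$. The intervals $hJ$ cover $[e^{-n},e^{1-n}]$.
Choose $l,m$ with $b_l\asymp a_T$ and $b_m\asymp y_n$. Both equal $n/\alpha+o(\sqrt n)$, so $(l\vee m)|J|\le1$.

By Lemma \ref{lem:max} and \eqref{norming}, $\sup_{r\in J}|S_T^l(r)|\le Ca_T\log n$ outside an event of probability $Cn^{-3}$.
The layers $j>l$ are nonnegative, and their contribution is dominated, for all $r\in J$, by
\[
\sum_{j>l}\int_0^T\sup_{r\in J}f_j(X_r(t))\,dt .
\]
This sum has mean $\mathcal O(a_T)$ by Lemma \ref{lem:layers}(a), \eqref{potter} and \eqref{norming}.
The part with $j>m$ exceeds $\eps y_n$ with probability at most $C_\eps T\nu_m$, by Markov's inequality.

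If $l<m$, then $V_m-V_l\le C\sqrt n\,b_m^2\nu_m$.
By Lemma \ref{lem:layers} and \eqref{potter}, the part with $l<j\le m$ has fourth central moment at most $Cb_m^4[T\nu_m+n(T\nu_m)^2]$.
Since $T\nu_m\asymp\tilde\pi_n/n$, it exceeds its mean by $\eps y_n$ with probability at most $C_\eps\tilde\pi_n/n$.

All exceptional probabilities are summable over $i$ and $n$. By Borel--Cantelli, \eqref{negl} and \eqref{gap}, we get $U(h)/\phi(h)\to0$ almost surely.

\medskip
\emph{Divergence.} Suppose that $\sum\pi_n=\infty$.
Take $\tilde\pi_n=\eps_n(\pi_n\wedge1)$, with $\eps_n\to0$ so slowly that $\sum\tilde\pi_n=\infty$, and retain only large $n$ with $\tilde\pi_n\ge n^{-2}$.
The series still diverges, and $y_n/x_n\to\infty$.
Let $u_n=\sqrt{2\alpha\log(ny_n)}\sim\sqrt{2n}$ and $Q_n=Q(u_n)$. By \eqref{yn}, $e^{-2n}\le Q_n\le e^{-n}$.

The intervals of scale $n$ are those $I=[s,s+h]\subset[\frac13,\frac23]$ with endpoints in $n^{-1}e^{-n}\mathbb Z$ and $e^{-n}\le h\le2e^{-n}$. Their number is of order $n^2e^n$.
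Let $E_I=\{|X_h(s)|>u_n\}$, so that the $P(E_I)$ at scale $n$ sum to the order $\tilde\pi_n$. Let $E_I'$ be the intersection of $E_I$ with the two events
\[
\inf_{0\le t\le1/n}|X_h(s+th)|\ge u_n-\frac{C_0}{\sqrt n},\qquad\int_{[0,1-h]\setminus[s-2h,s+2h]}\big[F(X_h(u))-2\big]du\ge0 .
\]
By the decomposition $X_h(s+th)=(1-t)X_h(s)+R(t)$ from Lemma \ref{lem:cluster}, the first has conditional probability at least $\frac12$ given $E_I$, if $C_0$ is large.
The second is independent of the first and of $E_I$. Its probability is bounded below, by Theorem \ref{thm:law} applied to its two independent pieces.
Thus $P(E_I')\ge cP(E_I)$. On $E_I'$, we have $U(h)\ge chy_n-8h$.
So $\limsup U(h)/\phi(h)=\infty$ whenever infinitely many $E_I'$ occur.

Next we bound $P(E_I\cap E_{I'})$ for scales $n\le n'$.
Intervals with disjoint interiors give independent events. For overlapping intervals, \eqref{hyper} gives the bound $(Q_nQ_{n'})^{1/(1+\rho)}$.
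\begin{itemize}
\item If $n'=n$ and the endpoints differ by $i$ and $i'$ grid steps, then $1-\rho\ge c(i+i')/n$. The bound is at most $Q_ne^{-c(i+i')}$, and its sum over $I'$ is $\mathcal O(Q_n)$.
\item If $n<n'\le2n$, then $\rho\le\sqrt2\,e^{-(n'-n)/2}$, so $n'\rho\le n\sqrt{2/e}+C$. There are $\mathcal O(n^4e^{n'})$ overlapping pairs. They contribute at most $Cn^4e^{(n'\rho-n)/(1+\rho)}\le Cn^4e^{-cn}$, with $\rho$ replaced by its upper bound. This is summable over $n$ and $n'$.
\item If $n'>2n$, then $\rho\le\sqrt2\,e^{-n'/4}$, and the bound is at most $CQ_nQ_{n'}$.
\end{itemize}
Summing over all scales up to a given one, we obtain $\sum P(E_I'\cap E_{I'}')\le C(1+\sum P(E_I'))^2$.
By the Kochen--Stone lemma, infinitely many $E_I'$ occur with positive probability.

Finally, changing finitely many coefficients in the L\'evy--Ciesielski expansion of $W$ adds a Lipschitz function, which changes $D(h)$ by $\mathcal O(\sqrt h)=\mathcal O(\phi(h))$.
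So $\{\limsup D(h)/\phi(h)=\infty\}$ is a tail event, and it has probability one. \qed

\subsection*{Proof of Theorem \ref{thm:lil}: Laws of the iterated logarithm}

We cut $[0,1]$ into about $\log|\log h|$ pieces. This turns the problem into one about maxima of sums of iid vectors, for which finite-dimensional limits suffice.
The next lemma combines Lindeberg's method for a smoothed maximum \citep{chat} with a martingale argument familiar from directed polymers \citep{csy}.

\begin{lemma}\label{lem:compare}
Let $K=K_N\to\infty$, and let $\HH=\HH_N$ be finite sets with $\log|\HH|=\mathcal O(K)$.
Let $Z,Z'$ be random vectors indexed by $\HH$, depending on $N$, such that:
\begin{itemize}
\item[(i)] The coordinates are uniformly integrable. For every $s>0$, $\E e^{sZ(h)}$ and $\E e^{sZ'(h)}$ are bounded uniformly in $h$ and in large $N$.
\item[(ii)] For every $p$ and every bounded Lipschitz function $g$ on $\R^p$, $\E g(Z(h_1),\dots,Z(h_p))-\E g(Z'(h_1),\dots,Z'(h_p))\to0$ uniformly in $h_1,\dots,h_p$.
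\end{itemize}
Let $M=\max_hK^{-1}\sum_{k\le K}Z_k(h)$, with iid copies $Z_k$ of $Z$, and define $M'$ likewise.
Then $M-\E M'\to0$ in probability. Moreover, for each $\eps>0$ there is $c>0$ with $P(M>\E M'+\eps)\le e^{-cK}$ for large $N$.
\end{lemma}

\begin{proof}
Let $\Lambda=\log\sum_h\exp(s\sum_kZ_k(h))$, and define $\Lambda'$ likewise. Since $|\Lambda/(sK)-M|\le C/s$, it suffices to study $\Lambda$ for fixed large $s$.

For a probability vector $w$, let $\zeta(w)=\log\sum_hw_he^{sZ(h)}$, and define $\zeta'(w)$ likewise.
As $\zeta(w)\ge s\sum_hw_hZ(h)$ and $\E e^{\zeta(w)}\le C$, these variables are uniformly integrable.
By (ii), each moment of $\sum_hw_h(e^{sZ(h)}\wedge y)$ differs from its primed version by $o(1)$, uniformly in $w$. The truncation at $y$ costs $\mathcal O(1/y)$ in $L_1$.
Polynomial approximation of the truncated logarithm and uniform integrability give $\sup_w|\E\zeta(w)-\E\zeta'(w)|\to0$.

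Adding the $k$-th summand to the others increases $\Lambda$ by $\zeta_k=\log\sum_hw_he^{sZ_k(h)}$, with weights $w$ independent of $Z_k$.
Replacing $Z_k$ by $Z_k'$ one at a time therefore yields $\E\Lambda-\E\Lambda'=o(K)$.

Let $\E_k$ denote expectation given $Z_1,\dots,Z_k$. The martingale differences of $\Lambda$ are $d_k=\E_k\zeta_k-\E_{k-1}\zeta_k$. By Jensen's inequality, for $0<t\le\frac12$,
\[
\log\E_{k-1}e^{td_k}\le\sup_w\E\big[e^{t\zeta(w)}-1-t\zeta(w)\big]\le t\,\eps(t),
\]
where $\eps(t)\to0$ as $t\to0$, uniformly in large $N$.
Thus $\E e^{t(\Lambda-\E\Lambda)}\le e^{Kt\eps(t)}$.
This gives the exponential bound, and also $\E|\Lambda-\E\Lambda|=2\E(\Lambda-\E\Lambda)_+=o(K)$.
\end{proof}

\emph{Step 1: discretization.}
Fix an integer $q\ge2$. For an integer $N\to\infty$, let $K=\lfloor\log N\rfloor$, and let $B$ be the power of two in $[N^{1/q},2N^{1/q})$.
Let $\HH$ consist of the lags $h$ with
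\[
|\log h|=2N-N\sum_{l=1}^{2q+1}i_lB^{-l},\qquad i_l\in\{0,\dots,B-1\},
\]
and let $J=[1,\exp(NB^{-2q-1})]$. Then $|J|\le2N^{-1-1/q}$, and the intervals $hJ$ cover $[e^{-2N},e^{-N}]$.
Uniformly in $h\in\HH$ and $r\in J$, we have $\beta(rh)\sim\beta(h)$ and $\log|\log rh|\sim K$.

For $h\in\HH$, choose $m=m(h)\asymp N$ with $b_m\asymp a_{1/h}/K$, and define
\[
F_h^{(1)}=F(X_h),\qquad F_h^{(2)}=F_m(X_h)+\inf_{r\in J}(F-F_m)(X_{rh}),\qquad F_h^{(3)}=F_m(X_h).
\]
The third version is used only if $\alpha>2$. Put
\[
Z_k^{(i)}(h)=\frac{K^{1/\theta}}{\beta(h)}\int_{(k-1)/K}^{k/K-2h}\big[F_h^{(i)}(u)-2\big]du,\qquad\bar Z^{(i)}(h)=\frac1K\sum_{k=1}^KZ_k^{(i)}(h).
\]
The vectors $Z_1^{(i)},\dots,Z_K^{(i)}$ are iid. We omit the index $k$ when it is irrelevant.

Lemma \ref{lem:max} with $z=5K$ bounds the oscillation of $hS^m_{\lfloor1/h\rfloor}(r)$ over $J$ by $C\beta(h)$.
This holds for all $h\in\HH$ simultaneously, outside an event of probability $\mathcal O(N^{-2})$.
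If $\alpha>2$, then $\E\sup_{r\in J}(F-F_m)(X_r(0))\le Cmb_m\nu_m=\mathcal O(h^{1/2+c})$, so the layers above $m$ are almost surely negligible.
Together with \eqref{negl}, we find almost surely, uniformly in $h\in\HH$ and $r\in J$,
\begin{equation}\label{reduce}
\frac{U(h)}{\beta(h)K^{1/\theta'}}=\bar Z^{(1)}(h)+o(1),\qquad
\frac{U(rh)}{\beta(h)K^{1/\theta'}}\ \begin{cases}\ge\bar Z^{(2)}(h)-o(1),\\ =\bar Z^{(3)}(h)+o(1)&\text{if }\alpha>2.\end{cases}
\end{equation}

\emph{Step 2: the marginals.}
By Lemma \ref{lem:layers}(a), \eqref{potter} and \eqref{norming},
\[
0\le\E\big[F_h^{(1)}(0)-F_h^{(2)}(0)\big]\le CN^{-1/(2q)}b_m\nu_m\le CN^{-1/(2q)}K^\alpha\beta(h)=o(\beta(h)).
\]
The corresponding bound for $F_h^{(3)}$ was just shown. So the versions $Z^{(i)}(h)$ differ by $o(1)$ in $L_1$, and they have the same finite-dimensional limits.
Let $T=T(h)=1/(Kh)-2$. By scaling, $Z^{(1)}(h)$ has the law of $(1+o(1))S_T/a_T$, and so it converges to $\Xi_\theta$ uniformly in $h$.

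Choose $m^*=m^*(h)$ with $b_{m^*}\asymp a_T$.
Replacing $F_h^{(i)}$ by $F_h^{(i)}\wedge e^{m^*}\le F_{m^*}(X_h)$ decreases $Z^{(i)}(h)$, and the result has mean at least $-C$ by \eqref{norming}.
A nonnegative variable $\xi$ satisfies $\E e^{-s(\xi-\E\xi)}\le\exp(s^2\E\xi^2/2)$ for all $s>0$.
Apply this to the unit blocks, use H\"older's inequality for the three subsequences, and recall Lemma \ref{lem:layers}(c) and \eqref{norming}.
It follows that $\E e^{-sZ^{(i)}(h)}$ is bounded for every $s>0$.

Since also $\E Z^{(i)}(h)\to0=\E\Xi_\theta$, the variables $Z^{(i)}(h)$ are uniformly integrable.
If $\alpha>2$, then $b_m=o(a_T)$, and Lemma \ref{lem:layers}(c) bounds $\E e^{sZ^{(3)}(h)}$ as well, for each $s>0$ and large $N$.
Thus condition (i) of Lemma \ref{lem:compare} holds for $-Z^{(1)}$, $-Z^{(2)}$ and, if $\alpha>2$, for $Z^{(3)}$.

Cut $[0,1/K]$ further into $N$ equal pieces, and omit the last $2h$ of each piece in the coordinate $h$. This costs $o(1)$ in $L_1$, and it represents $Z^{(1)}$ as a sum of $N$ iid vectors.
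Hence every subsequential limit of $(Z^{(1)}(h_1),\dots,Z^{(1)}(h_p))$ is infinitely divisible.

\medskip
\emph{Step 3: the case $\alpha<2$.}
For $s,z>0$, Step 2 and Chernoff's bound give
\[
P\Big(\min_{h\in\HH}\bar Z^{(2)}(h)<-z\Big)\le|\HH|\exp\big(K[s^\alpha/\alpha-sz+o(1)]\big).
\]
Here $|\HH|\asymp N^{2+1/q}$ and $\sup_s(sz-s^\alpha/\alpha)=z^{\theta'}/\theta'$.
If $z^{\theta'}/\theta'>2+1/q$, the bound is summable along $N=2^j$.
By \eqref{reduce}, and letting $q\to\infty$, the lower limit in the theorem is at least $-(2\theta')^{1/\theta'}$.

For the converse, restrict $\HH$ to $i_{2q}=i_{2q+1}=0$. At least $N^{2-1/q}$ lags remain, and any two of them, $h>h'$, satisfy $d=\log(h/h')\ge cN^{-1+1/q}$.
We claim that $Z^{(1)}(h)$ and $Z^{(1)}(h')$ are asymptotically independent.

For each of the two lags, keep only the centered layers with $\eps\le b_j/a_T\le1/\eps$.
By Lemma \ref{lem:layers}, the error in $L_1$ is $\mathcal O(\eps^{1-\alpha/2}+\eps^{\alpha-1})$ as $N\to\infty$.
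Before centering, the remaining integrand for $h$, including the factor $K^{1/\alpha}/\beta(h)$, is at most $C_\eps N/h$. It is nonzero with probability at most $C_\eps Kh/N$. The same holds for $h'$.

Let $\eta,\eta'\ge0$ be the uncentered contributions of one of the $N$ pieces, so that $\E\eta$ and $\E\eta'$ are $\mathcal O(1/N)$.
The pairs of times at which the two increments overlap have total measure at most $2h/K$, and their correlation is at most $\rho=e^{-d/2}$. By \eqref{hyper},
\[
N\,\E\eta\eta'\le N\,\E\eta\,\E\eta'+C_\eps h\frac{N^2}{hh'}(hh')^{1/(1+\rho)}\le\frac{C_\eps}N+C_\eps N^2e^{-N(1-\rho)/2}\to0 .
\]
The joint characteristic function at $(s,t)$ differs from the product of the marginal ones by at most $N|st|(\E\eta\eta'+\E\eta\,\E\eta')$. Letting $\eps\to0$ proves the claim.

Pairwise independent coordinates of an infinitely divisible vector are mutually independent, as the L\'evy measure is carried by the axes.
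So Lemma \ref{lem:compare} applies to $-Z^{(1)}$, with $Z'$ consisting of iid copies of $-\Xi_\alpha$.
By Cram\'er's theorem, each coordinate average of the $Z_k'$ exceeds $z>0$ with probability $N^{-z^{\theta'}/\theta'+o(1)}$.
Thus $P(M'>z)\to1$ if $z^{\theta'}/\theta'<2-1/q$.
The lemma, applied to both $M$ and $M'$, gives $P(M>z-\eps)\to1$ for each $\eps>0$.
By \eqref{reduce}, and letting $q\to\infty$, the lower limit is at most $-(2\theta')^{1/\theta'}$.

\medskip
\emph{Step 4: covariances for $\alpha\ge2$.}
Let $\hat Z(h)$ be defined like $Z^{(1)}(h)$, with $F-2$ replaced by $F_{m^*}-\E F_{m^*}(G)$.
By Lemma \ref{lem:layers} and \eqref{norming}, it differs from $Z^{(1)}(h)$ by $o(1)$ in $L_1$, and it has bounded fourth moments.
An infinitely divisible law with normal marginals is normal.
So condition (ii) of Lemma \ref{lem:compare} holds for each $\pm Z^{(i)}$, with $Z'$ centered Gaussian of covariance $\gamma(h,h')=\Cov(\hat Z(h),\hat Z(h'))$. Moreover, $\gamma(h,h)\to1$ uniformly.

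The same truncation argument gives $\Var S_T^l(1)\sim a_T^2$ whenever $b_l\asymp a_T$.
By \eqref{var} for $F_l$ and \eqref{cov}, we deduce that
\begin{equation}\label{varl}
\Var S_T^l(1)\sim T\,v(2l)\qquad\text{as }l,T\to\infty\text{ in any manner}.
\end{equation}

Extend $A_n$ by $1$ beyond $2$. Let $h>h'$, and write $d=\log(h/h')=N^{1-s}$ with $s\ge0$. We claim that, for each $\eps>0$, uniformly,
\begin{equation}\label{profile}
A_{2N}\big((s\wedge2)-\eps\big)-o(1)\le\gamma(h,h')\le A_N(s+\eps)+o(1).
\end{equation}
Expand $\gamma(h,h')$ over pairs of layers $i,j$. All terms are nonnegative by \eqref{cov}.

For the lower bound, we may assume that $s'=(s\wedge2)-\eps>1$. Keep only the layers up to $l=\lceil N^{s'-1+\eps/2}\rceil$. Then $l=o(N)$ and $ld\to0$.
By Lemma \ref{lem:layers}(c), the two truncated variables differ in $L_2$ by a vanishing fraction of their standard deviations.
By \eqref{varl}, their covariance is at least $(1-o(1))v(2l)/v(2N)\ge(1-o(1))A_{2N}(s')$.

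For the upper bound, we may assume that $s+\eps<2$. By \eqref{hyper} and \eqref{cov}, for overlapping increments,
\[
\Cov\big(f_i(X_h(u)),f_j(X_{h'}(u'))\big)\le Ce^{i+j}\sqrt{P_iP_j}\,\min\big\{e^{-d},e^{-c(d\wedge1)(i\vee j)}\big\}.
\]
Also, $\sum_{i\le m^*}e^i\sqrt{P_i}\le m^*\sqrt{V_{m^*}}\le CN\beta(h)/\sqrt h$.
Hence the terms with $i\vee j>l$ contribute at most $CN^2e^{d/2}\min\{e^{-d},e^{-c(d\wedge1)l}\}$ to $\gamma(h,h')$.
If $d\ge N^{\eps/4}$, take $l=0$, which gives $\gamma(h,h')=o(1)$.
Otherwise, take $l=\lfloor N^{s+\eps-1}/2\rfloor$. Then $(d\wedge1)l\ge cN^{3\eps/4}$, so this contribution is again $o(1)$.
The remaining terms sum to at most $(1+o(1))v(2l)/v(N)$, by the Cauchy--Schwarz inequality and \eqref{varl}. This proves \eqref{profile}.

\medskip
\emph{Step 5: conclusion for $\alpha\ge2$.}
Suppose that the digit strings of $h\ne h'$ agree in exactly the first $l$ places.
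Then $d\le NB^{-l}$. If all their digits are even, then also $d\ge NB^{-l-1}$. So \eqref{profile} gives
\begin{align*}
\gamma(h,h')&\ge R^-(l)-o(1),&&R^-(l)=A_{2N}((l-1)/q),&&\text{for all strings},\\
\gamma(h,h')&\le R^+(l)+o(1),&&R^+(l)=A_N((l+2)/q),&&\text{for even strings}.
\end{align*}
Both $R=R^\pm$ are nondecreasing, with $R(0)=0$ and $R(2q+1)=1$. Let $\bar R$ be the least concave majorant of $R$ on $[0,2q+1]$.

The centered Gaussian field on digit strings with covariance $R(l)$ is a generalized random energy model. Its expected maximum is
\begin{equation}\label{grem}
\sqrt{2\log B}\,\Big(\sum_{l=1}^{2q+1}\sqrt{\bar R(l)-\bar R(l-1)}+o(1)\Big),\qquad B\to\infty;
\end{equation}
see \citet[Thm.~3.1]{bk}, from which step profiles follow by monotone approximation.
By the Sudakov--Fernique inequality, a one-sided error $o(1)$ in the squared canonical distances affects comparisons of expected maxima only by $o(\sqrt{\log N})$. To see this, add small independent noise to the larger field.
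By compactness, this also makes \eqref{grem} uniform in $R$.

The functions $\bar A_n$ are $1$-Lipschitz, because $A_n$ vanishes on $[0,1]$.
So $\bar R^-(q\,\cdot)$ and $\bar R^+(q\,\cdot)$ are uniformly within $2/q$ of $\bar A_{2N}$ and $\bar A_N$, respectively, when all are extended by $1$ to $[0,3]$.
The map $g\mapsto\int_0^3\sqrt{g'}$ is uniformly continuous on the compact set of concave, nondecreasing, $2$-Lipschitz functions with $g(0)=0$.
Compare $Z'$ with the model for $R^-$ on all strings, and with the model for $R^+$ on even strings. Since $\log B\sim K/q$ and $\E M'=K^{-1/2}\E\max_hZ'(h)$, we obtain
\[
\sqrt2\int_0^2\sqrt{\bar A_N'}-\eps_q-o(1)\le\E M'\le\sqrt2\int_0^2\sqrt{\bar A_{2N}'}+\eps_q+o(1),
\]
where $\eps_q\to0$ as $q\to\infty$.

Apply the exponential bound of Lemma \ref{lem:compare} to $-Z^{(2)}$ along $N=2^j$. By \eqref{reduce} and \eqref{kappa}, the lower limit in the theorem is at least $-\sqrt{2\kappa}-\eps_q$.
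Apply the convergence in probability to $-Z^{(1)}$, along integers $N$ which attain the upper limit in \eqref{kappa}. This shows that the lower limit is at most $-\sqrt{2\kappa}+\eps_q$.
Now let $q\to\infty$.
If $\alpha>2$, then $\kappa=1$, and the same two arguments applied to $Z^{(3)}$ give the upper limit $\sqrt2$. \qed

\end{document}
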